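\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\local}{\ensuremath{\mathsf{LOCAL}}}
\newcommand{\congest}{\ensuremath{\mathsf{CONGEST}}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1}:}

\title{Deterministic Network Decomposition by Label Propagation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Rozho\v{n} and Ghaffari [STOC'20] that a network decomposition with $O(\log n)$ colors and strong diameter $O(\log n)$ can be computed deterministically in polylogarithmically many rounds of the \local{} model. Our algorithm takes $O(\log^7 n)$ rounds.

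Its core is one rule: a vertex moves to a neighboring cluster of higher rank. The rank of a cluster is the scaled logarithm of its size, rounded to an integer whose parity is a bit of the cluster's name. This process deletes no vertices and refuses no moves, and one inequality for the entropy of the cluster sizes shows that moves are rare. Standard ball carving then yields the decomposition. As in the original work, it follows that $\mathsf{P}\text{-}\mathsf{LOCAL}=\mathsf{P}\text{-}\mathsf{RLOCAL}$.
\end{abstract}

\section{Introduction}

We present a new and simpler proof that network decomposition has an efficient deterministic distributed algorithm. The paper is self-contained and uses no earlier result as a black box.

\subsection{Background and State of the Art}

\paragraph{Model}
In the \local{} model \cite{Lin92}, the vertices of an $n$-vertex graph $G=(V,E)$ communicate with their neighbors in synchronous rounds. Neither message size nor local computation is restricted, so in $r$ rounds a vertex can learn everything within distance $r$. The vertices have distinct $b$-bit identifiers, where $b=O(\log n)$ is known to all of them. In particular, $n\le 2^b$. The power graph $G^k$ joins distinct vertices whose distance in $G$ is at most $k$. One round on an induced subgraph of $G^k$ can be simulated by $k$ rounds on $G$.

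\paragraph{State of the art}
A \emph{network decomposition} with $c$ colors and \emph{strong diameter} $d$ assigns one of $c$ colors to each vertex, so that every connected component of the subgraph induced by a color class has diameter at most $d$. Awerbuch, Goldberg, Luby, and Plotkin \cite{AGLP89} introduced this notion as a general tool for distributed algorithms. A decomposition with $c,d=O(\log n)$ always exists \cite{AP90,LS93}, but for more than 25 years the best deterministic algorithms needed $2^{O(\sqrt{\log n})}$ rounds \cite{PS92}.

Rozho\v{n} and Ghaffari \cite{RG20} gave the first polylogarithmic bound, $O(\log^8 n)$. Later work refined their process \cite{GGR21,CG21,REGH22,RHG23}, or replaced it by a faster and more involved derandomization \cite{GGHIR23,GG24} of the random shifts of Miller, Peng, and Xu \cite{MPX13}. The best bound we know of is $\widetilde O(\log^2 n)$, due to Ghaffari and Grunau \cite{GG24}. The simplest proofs we know of are the original one and its variant by Rozho\v{n}, Haeupler, and Grunau \cite{RHG23}.

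\subsection{Our Contribution}

We reprove the two main theorems of \cite{RG20}. Call a problem \emph{locally checkable} if there is a deterministic $\poly(\log n)$-round checker in which all vertices accept exactly when the proposed solution is correct.

\begin{theorem}[Derandomization \cite{RG20}]\label{thm:derand}
If a locally checkable problem has a randomized $\poly(\log n)$-round \local{} algorithm with success probability at least $1-1/n$, then it has a deterministic $\poly(\log n)$-round \local{} algorithm. In other words, $\mathsf{P}\text{-}\mathsf{LOCAL}=\mathsf{P}\text{-}\mathsf{RLOCAL}$.
\end{theorem}

This follows by a known reduction \cite{GKM17,GHK18} from the next theorem, whose proof is our contribution.

\begin{theorem}[Network decomposition \cite{RG20}]\label{thm:main}
A network decomposition with $O(\log n)$ colors and strong diameter at most $2\log_2 n$ can be computed deterministically in $O(\log^7 n)$ rounds of the \local{} model.
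\end{theorem}

With these bounds, Theorem~\ref{thm:main} contains both the $O(\log^8 n)$-round strong-diameter theorem of \cite{RG20} and its $O(\log^7 n)$-round weak-diameter theorem. The Steiner trees required in the latter can be taken to be breadth-first search trees of our clusters, which are disjoint. We do not treat the extensions in \cite{RG20} to the \congest{} model or to longer identifiers.

\subsection{An Overview of the Method}

\paragraph{The previous constructions}
The process of \cite{RG20} starts from singleton clusters and settles the identifier bits one at a time. The current bit makes each cluster red or blue, and red vertices propose to adjacent blue clusters. A blue cluster with many proposals accepts them. A blue cluster with few proposals deletes the proposers and stops. The analysis bounds the time until a cluster stops, charges the deleted vertices to the stopped clusters, and shows by induction that adjacent clusters agree on all the bits settled so far. The variant in \cite{RHG23} runs the same process with whole subtrees as proposers. Both reach diameter $O(\log^3 n)$, and a further ball carving step is needed to reach $O(\log n)$.

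\paragraph{Our construction}
We let vertices move to larger clusters. This raises the potential $\sum s\ln s$, where the sum is over the cluster sizes $s$, and the potential is at most $n\ln n$. The obstacle is that adjacent clusters may have nearly equal sizes. So we round $\ln s$ to a multiple of $\eps$, choosing an even or an odd multiple according to one bit of the cluster's name, and we cycle through the bits. This has two effects.
\begin{itemize}
\item Two clusters are never tied for $b$ consecutive steps. So two neighbors that stay put for that long are in the same cluster.
\item Each move gains $\eps$ in potential, while the rounding costs only $\eps^2$ per vertex and step.
\end{itemize}
In the long run, therefore, only about an $\eps$ fraction of the vertices move per step. For $\eps=1/(4b)$, at least half of the vertices stay put during some phase of $b$ steps, and these vertices form non-adjacent clusters.

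The proposals, deletions, stopped clusters, and invariant on settled bits all disappear. In exchange, the vertices do not learn which phase was the good one. This does no harm, because the ball carving step, which we run on a power graph as in \cite{RG20}, can use all the phases in turn.

\subsection{Other Related Work}

From \cite{RG20} we keep the ideas of naming clusters by identifiers, letting single vertices change cluster, and comparing sizes up to a factor $1+\Theta(1/b)$. Ghaffari, Grunau, and Rozho\v{n} \cite{GGR21} already direct the moves by a quantity that combines a cluster's level with one of its identifier bits, within a process that has proposals, deletions, and tokens. Our scan through the bits, in which a vertex drops out when an active neighbor beats it, is modeled on the ruling set algorithm of \cite{AGLP89}.

The name \emph{label propagation} comes from a community detection heuristic \cite{RAK07}. The inequality we use is the Fenchel--Young inequality for $x\ln x$, and its role resembles the monotonicity argument for the classification EM algorithm \cite{CG92}. To our knowledge, the rank rule and the entropy analysis of Section~\ref{sec:weak} are new. Section~\ref{sec:strong} is the ball carving of \cite{AP90,LS93}, parallelized by the method of Awerbuch, Berger, Cowen, and Peleg \cite{ABCP96}. Section~\ref{sec:implications} contains known arguments, included for completeness.

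\section{The Network Decomposition Algorithm}

Section~\ref{sec:weak} describes and analyzes the label propagation process. Section~\ref{sec:strong} deduces Theorem~\ref{thm:main}. Throughout, we set
\[
\eps=\frac{1}{4b}\qquad\text{and}\qquad K=16b^2 .
\]

\subsection{Weak-Diameter Clustering}\label{sec:weak}

A set of vertices has \emph{weak diameter} at most $d$ in a graph $H$ if any two of its members are at distance at most $d$ in $H$.

\begin{lemma}\label{lem:main}
Let $H$ be a graph on $m\ge1$ vertices with distinct $b$-bit identifiers. In $O(b^5)$ rounds on $H$, one can deterministically compute vertex sets $S_1,\dots,S_K$ such that
\begin{enumerate}
\item[(i)] for every $t$, each connected component of $H[S_t]$ has weak diameter at most $2K$ in $H$, and
\item[(ii)] $|S_t|\ge m/2$ for at least one $t$.
\end{enumerate}
\end{lemma}

\paragraph{Construction}
Every vertex holds a \emph{label}, which is initially its own identifier. We write $s(a)$ for the number of vertices that currently hold the label $a$. We run the following phase for $t=1,\dots,K$.

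\begin{framed}
\noindent\textbf{Phase $t$.} Make all vertices \emph{active}. Then perform the following \emph{step} for $i=1,\dots,b$.
\begin{itemize}
\item For each label $a$ in use, let $\rank(a)$ be whichever of $\lfloor \eps^{-1}\ln s(a)\rfloor$ and $\lfloor \eps^{-1}\ln s(a)\rfloor+1$ has the same parity as the $i$-th bit of $a$.
\item Simultaneously, every active vertex that has an active neighbor with a label of strictly higher rank \emph{moves}: it adopts the label of one such neighbor and becomes inactive.
\end{itemize}
Let $S_t$ be the set of vertices that are still active after step $b$.
\end{framed}

\noindent Inactive vertices are counted in $s(a)$ like all others. A moving vertex with several choices takes the neighbor of smallest identifier.

\paragraph{Analysis}
We make three observations. The first two give (i), and the third gives (ii).

\begin{observation}\label{obs:radius}
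Up to the end of phase $t$, every holder of a label $a$ is within distance $t$ of the vertex whose identifier is $a$.
\end{observation}
\begin{proof}
Labels are copied only from active neighbors, and an active vertex has held its label since the phase began. So a label spreads by at most one hop per phase.
\end{proof}

\begin{observation}\label{obs:separation}
Adjacent vertices of $S_t$ hold the same label during phase $t$.
\end{observation}
\begin{proof}
Both vertices are active and keep their labels throughout the phase. If these labels differed in bit $i$, then in step $i$ their ranks would have different parities, and the vertex with the lower rank would move.
\end{proof}

Define the potential $\Phi=\sum_a s(a)\ln s(a)$, with $0\ln 0=0$.

\begin{observation}\label{obs:potential}
A step in which $\mu$ vertices move changes $\Phi$ by at least $\eps\mu-\eps^2m$.
\end{observation}
\begin{proof}
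Fix a label $a$ that is in use at the start of the step. Let $s$ and $s'$ be its numbers of holders before and after the step. Put $y=\eps\rank(a)$, so that $|y-\ln s|\le\eps$. We compare $x\ln x$ with its tangent line $g(x)=(y+1)x-e^y$. For $x>0$,
\[
x\ln x-g(x)=x\,(e^{z}-1-z),\qquad\text{where } z=y-\ln x .
\]
This difference is nonnegative for all $x\ge0$. At $x=s$ it is at most $\eps^2s$, because $e^z-1-z\le z^2$ for $|z|\le1$. Hence
\[
s'\ln s'-s\ln s\;\ge\; g(s')-g(s)-\eps^2s\;=\;\bigl(\eps\rank(a)+1\bigr)(s'-s)-\eps^2s .
\]
Sum this over all such $a$, noting that a step creates no new labels. The terms $\eps^2 s$ add up to $\eps^2m$. To the remaining terms, a move from $a$ to $a'$ contributes $\eps\rank(a')-\eps\rank(a)\ge\eps$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
By Observation~\ref{obs:separation}, the vertices of a component of $H[S_t]$ share a label. By Observation~\ref{obs:radius}, the holders of a label are within distance $2K$ of each other. This proves (i).

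The potential starts at $0$ and never exceeds $m\ln m\le bm$. Let $M$ be the total number of moves in the $bK$ steps. Observation~\ref{obs:potential} gives $\eps M-bK\eps^2m\le bm$, that is,
\[
M\;\le\;\Bigl(\frac{b}{\eps}+bK\eps\Bigr)m\;=\;\Bigl(\frac K4+\frac K4\Bigr)m\;=\;\frac{Km}{2}.
\]
So some phase $t$ has at most $m/2$ moves, which proves (ii).

To perform a step, a vertex inspects everything within distance $2K+1$. This includes all holders of its own label and of its neighbors' labels. The $bK$ steps thus take $O(bK^2)=O(b^5)$ rounds.
\end{proof}

\subsection{Strong-Diameter Network Decomposition}\label{sec:strong}

We use the standard way of running a sequential procedure on clusters \cite{AGLP89,ABCP96,GKM17}. An \emph{operation of radius $\rho$} at a vertex $v$ is a deterministic procedure that reads and modifies only data within distance $\rho$ of $v$ in $G$.

\begin{observation}\label{obs:simulate}
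Suppose that each vertex of a set $S\subseteq V$ has an operation of radius $\rho$, and that every component of $G^{2\rho}[S]$ has weak diameter at most $D$ in $G$. Then executing these operations one by one, in order of identifiers, can be simulated in $O(D+\rho)$ rounds.
\end{observation}
\begin{proof}
Vertices in different components are more than $2\rho$ apart, so their operations involve disjoint data and commute. In each component, the vertex of smallest identifier collects the component with its $\rho$-neighborhood, executes the component's operations, and sends back the results.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We construct the colors one after another. Let $U\ne\emptyset$ be the set of vertices that are still uncolored. We show how to give the next color to at least a quarter of $U$.

Start with $W=U$. \emph{Carving at $v$} does nothing if $v\notin W$. Otherwise, let $B_r$ be the ball of radius $r$ around $v$ in $G[W]$, and take the least $r\ge0$ with $|B_{r+1}|\le2|B_r|$. Give the new color to $B_r$, and remove $B_{r+1}$ from $W$. Minimality of $r$ gives $2^r\le|B_r|\le n$, so $r\le\log_2n\le b$. Thus carving is an operation of radius $\rho=b+1$.

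Apply Lemma~\ref{lem:main} to $H=G^{2\rho}[U]$. Then, for $t=1,\dots,K$, carve at all the vertices of $S_t$ in order of identifiers.

\emph{Diameter.} Each colored ball $B_r$ induces a connected subgraph of diameter at most $2\log_2 n$. Once it has been carved, it has no neighbor in $W$, and hence none in a later ball of the same color. So the balls are exactly the components of the new color class.

\emph{Colors.} Every vertex of every $S_t$ ends up outside $W$. By (ii), at least half of $U$ is therefore removed. Each carving colors at least half of the vertices it removes, so at least a quarter of $U$ is colored. Since $(3/4)^{3b}n<1$, no vertex remains after $3b$ colors.

\emph{Rounds.} For one color, Lemma~\ref{lem:main} takes $O(\rho b^5)=O(b^6)$ rounds on $G$. By (i), the components of $G^{2\rho}[S_t]=H[S_t]$ have weak diameter at most $4\rho K$ in $G$. By Observation~\ref{obs:simulate}, the carving for all $K$ sets takes $O(\rho K^2)=O(b^5)$ rounds. The total over the $3b$ colors is $O(b^7)=O(\log^7n)$.
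\end{proof}

\section{Implications and Applications}\label{sec:implications}

The consequences of Theorem~\ref{thm:main} are derived as in \cite{RG20}, through the following principle of Ghaffari, Kuhn, and Maus \cite{GKM17}.

\begin{corollary}\label{cor:sequential}
If every vertex has an operation of radius $\rho\ge1$, then executing all these operations one by one, in some order, can be simulated deterministically in $O(\rho\log^7n)$ rounds.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} to $G^{2\rho}$. Then apply Observation~\ref{obs:simulate}, with $D=O(\rho\log n)$, to each color class in turn.
\end{proof}

\subsection{Maximal Independent Set and Coloring}

The greedy algorithms for these two problems work in any order, and they consist of operations of radius $1$. Corollary~\ref{cor:sequential} therefore gives the following.

\begin{corollary}
A maximal independent set, and a $(\Delta+1)$-coloring of a graph of maximum degree $\Delta$, can be computed deterministically in $O(\log^7n)$ rounds of the \local{} model.
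\end{corollary}

\subsection{Derandomization via Network Decomposition}

We follow the conditional expectation argument of Ghaffari, Harris, and Kuhn \cite{GHK18}. We assume $n\ge2$, and we use the convention that each vertex of a randomized algorithm draws a private random string of finite length.

\begin{proof}[Proof of Theorem~\ref{thm:derand}]
Run the randomized algorithm and then the checker, and let $R=\poly(\log n)$ be the combined number of rounds. Let $X$ be the number of rejecting vertices. Then $\E[X]\le n\Pr[X>0]\le1$.

The operation at a vertex $u$ fixes the random string of $u$ to a value that minimizes the expectation of $X$, conditioned on all strings fixed so far. This never increases the conditional expectation. The string of $u$ affects only the verdicts of vertices within distance $R$ of $u$, and these verdicts depend only on data within distance $2R+1$ of $u$. So the operation has radius $2R+1$, and Corollary~\ref{cor:sequential} fixes all the strings in $O(R\log^7n)$ rounds.

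The resulting outcome $\omega$ satisfies $X(\omega)\le\E[X]\le1$. Suppose that $X(\omega)=1$. Since $\omega$ has positive probability and $1<n$, we would have $\E[X]<n\Pr[X>0]\le1=X(\omega)$, a contradiction. Hence $X(\omega)=0$, and running the algorithm with the fixed strings produces a correct solution.
\end{proof}

\end{document}
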